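\documentclass[11pt]{scrartcl}

\usepackage[hidelinks]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\begin{document}

\title{Fairness, Efficiency, and Monotonicity Are Incompatible for Indivisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether indivisible items can be allocated to agents with additive utilities by a rule that is fair, Pareto optimal, and monotone with respect to the resource or the population.
Such a rule exists for divisible items.
Answering a question of Chakraborty, Schmidt-Kraepelin, and Suksompong, we show that no Pareto optimal rule that is envy-free up to one item (EF1) can have either monotonicity property.
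The conflict extends far beyond EF1.
For six agents, a Pareto optimal and resource-monotone rule cannot guarantee any positive approximation of envy-freeness up to any fixed number of items, nor any positive fraction of the maximin share.
For three agents, its envy is already linear in the number of items, whereas for two agents EF1 is attainable.
Population-monotonicity likewise excludes every constant approximation of envy-freeness up to any fixed number of items.
The least envy compatible with it is $\Theta(n)$ times the largest item value, where $n$ is the number of agents.
\end{abstract}

\section{Introduction}

A group of heirs has just agreed on how to divide an estate when one more painting turns up in the attic.
They are willing to reopen the whole division, but none of them will accept being made worse off by the discovery.
Can they always oblige each other while keeping the division fair and efficient?

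The heirs' demand is known as \emph{resource-monotonicity}.
Its companion, \emph{population-monotonicity}, asks that nobody gain when a further claimant appears.
Both are classical solidarity requirements in fair division \citep{Moulin03}, and for divisible goods with additive utilities they come at no cost.
There, the \emph{maximum Nash welfare (MNW)} rule is envy-free and Pareto optimal and has both monotonicity properties \citep{SegalhaleviSz19}.

For indivisible items, envy-freeness is usually relaxed to \emph{envy-freeness up to one item (EF1)} \citep{LiptonMaMo04,Budish11}.
Any two of fairness, efficiency, and monotonicity can then be combined.
MNW is EF1 and Pareto optimal \citep{CaragiannisKuMo19}, and giving each item to an agent who values it most is Pareto optimal and monotone.
\citet{ChakrabortyScSu21} proved that round-robin, along with its weighted generalizations based on divisor methods, is fair and monotone in both senses, while MNW is monotone in neither.
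They left open whether \emph{any} rule combines EF1 and Pareto optimality with resource- or population-monotonicity, even when all agents have the same entitlement.
Is the failure of MNW an accident of that rule?
If it is not, how much fairness must be given up?

\subsection{Our Results}

We answer both versions of the question in the negative, and show that the standard ways of weakening EF1 do not help.
Our impossibility results apply to all deterministic rules; they do not assume anonymity, neutrality, strategyproofness, or welfare maximization.
Since they hold for equal weights, they also cover every weighted generalization of the fairness notions involved, such as those of \citet{ChakrabortyIgSu20}.
Below, $n$ and $m$ are the numbers of agents and items, and an agent's envy is measured in units of her largest item value.

Section~\ref{sec:res} concerns Pareto optimal rules that are resource-monotone.
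We show that such a rule can be EF1 if and only if $n\le 2$.
With three agents, seven items suffice for a contradiction, and the worst-case envy is $\Theta(m)$, the same order as under a dictatorship.
With five agents, linear envy is unavoidable even if all values are positive and lie within a factor of two of each other.
Our main result (Theorem~\ref{thm:main}) is that with six agents, no such rule can promise each agent a positive fraction of her value for the items, even after any fixed number of her favorite items are disregarded.
This excludes $\alpha$-approximate envy-freeness up to $k$ items ($\alpha$-EF$k$) and $\alpha$-approximate maximin share fairness ($\alpha$-MMS) for all $\alpha>0$ and all $k$.
One additive guarantee does survive: weighted proportionality can be approached within a number of largest items that is logarithmic in $m$.

In Section~\ref{sec:pop}, we turn to Pareto optimal rules that are population-monotone.
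We prove that they cannot be $\alpha$-EF$k$, using a number of agents that depends only on~$\alpha$.
We then show that their optimal worst-case envy is $\Theta(n)$, where the upper bound holds for arbitrary weights and does not depend on $m$.
The two monotonicity properties therefore have quite different costs.
Table~\ref{table:summary} gives an overview.

\begin{table}[!ht]
\centering
\begin{tabular}{l|c|c}
\hline
 & Resource-monotone & Population-monotone \\
\hline
EF1 & possible iff $n\le 2$ & impossible for $n\ge 156$ \\
$\alpha$-EF$k$, any $\alpha$ and $k$ & impossible for $n\ge 6$ & impossible for $n\ge n(\alpha)$ \\
$\alpha$-MMS, any $\alpha$ & impossible for $n\ge 6$ & open \\
\hline
Optimal envy & $\Theta(m)$ for $n\ge 3$ & $\Theta(n)$ \\
Shortfall from proportionality & $O(n\log(nm))$ & $O(n)$ \\
\hline
\end{tabular}
\caption{Fairness of Pareto optimal monotone rules for equal weights.
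The last two rows are in units of the largest item value.
Without monotonicity, both of these quantities can be kept at most~$1$.}
\label{table:summary}
\end{table}

\subsection{Further Related Work}

Earlier progress on the question restricted either the utilities or the rules.
For binary additive utilities, weighted MNW with suitable tie-breaking is resource- and population-monotone \citep{SuksompongTe22}, and this extends to matroid-rank utilities \citep{SuksompongTe23}.
\citet{BrandlSuTe26} used resource-monotonicity to characterize MNW for two agents with binary utilities.
For general additive utilities, MNW is the only welfarist rule that is EF1 \citep{YuenSu23} or, assuming a continuous welfare function, EF$k$ \citep{CelineSuTe26}.
Together with the examples of \citet{ChakrabortyScSu21}, this settles the question for welfarist rules.
It leaves out all other rules, including market-based ones such as that of \citet{BarmanKrVa18}.
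For submodular utilities, EF1 and Pareto optimality are already incompatible in a single instance \citep{ChandramouleeswaranNi26,MackenzieSu26}.

Conflicts between monotonicity, efficiency, and fairness are known for divisible resources when preferences have complementarities \citep{MoulinTh88}, when the resources are bads \citep{BogomolnaiaMoSa19}, and when pieces of a cake must be connected \citep{SegalhaleviSz18}.
None of these features is present here.
For indivisible items, \citet{KlausMi02} and \citet{EhlersKl03} derived serial dictatorships from efficiency and monotonicity, but their results also require forms of strategyproofness.

A resource-monotone rule can be viewed as an online algorithm that may reassign items freely as long as no utility drops.
Lower bounds in online fair division rely on assignments being irrevocable \citep{BenadeKaPr18,ZengPs20,ZhouBaWu23} or on counting reassignments \citep{HePrPs19}, so they do not apply to such rules.
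The main task in our proofs is to make certain assignments irrevocable by means of Pareto optimality.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} has agents $N=\{1,\dots,n\}$ and items $M=\{1,\dots,m\}$.
Agent $i$ has an additive utility function $u_i\colon 2^M\to\mathbb{R}_{\ge 0}$ and a weight $w_i>0$.
Weights are equal except in Theorems~\ref{thm:res-prop} and~\ref{thm:pop-upper}.
We write $\delta_i=\max_{g\in M}u_i(g)$, and say that $i$ \emph{values} $g$ if $u_i(g)>0$.
An \emph{allocation} $(M_1,\dots,M_n)$ is an ordered partition of $M$, and a \emph{rule} selects an allocation in each instance of its domain.
A rule has a property of allocations if every allocation that it selects does.

An allocation is \emph{Pareto optimal (PO)} if it admits no \emph{Pareto improvement}, that is, no other allocation is at least as good for all agents and better for one.
We will often use without comment that in a PO allocation, an item that somebody values is held by an agent who values it.

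We adopt the monotonicity notions of \citet{ChakrabortyScSu21}.

\begin{definition}
\label{def:mon}
A rule is \emph{resource-monotone} if appending an item $m+1$ to an instance never lowers the utility of any agent.
It is \emph{population-monotone} if appending an agent $n+1$ never raises the utility of any of the agents $1,\dots,n$.
\end{definition}

One could demand the same wherever the new item or agent is inserted in the numbering.
Our impossibility results then hold a fortiori.
Our positive results, on the other hand, make use of the numbering.

\begin{definition}
Let $\alpha\in(0,1]$ and let $k$ be a positive integer. An allocation
\begin{itemize}
\item is \emph{$\alpha$-EF$k$} if for all $i,j\in N$, some $B\subseteq M_j$ with $|B|\le k$ satisfies $u_i(M_i)\ge\alpha\cdot u_i(M_j\setminus B)$; we omit $\alpha$ when it equals $1$;
\item has \emph{$k$-bounded envy} if $u_i(M_j)\le u_i(M_i)+k\delta_i$ for all $i,j\in N$;
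\item is \emph{$\alpha$-MMS} if $u_i(M_i)\ge\alpha\mu_i$ for all $i\in N$, where the \emph{maximin share} $\mu_i$ is the maximum of $\min_j u_i(S_j)$ over all partitions $(S_1,\dots,S_n)$ of $M$.
\end{itemize}
\end{definition}

Every EF$k$ allocation has $k$-bounded envy.
For our main result we use a requirement that is weaker than both multiplicative notions.
Let $\rho_i^K$ be agent $i$'s utility for what remains of $M$ once her $K$ most valuable items are removed, with $\rho_i^K=0$ if $m\le K$.

\begin{definition}
A rule for $n$ agents is \emph{minimally fair} if there are $\beta\in(0,1]$ and $K\in\mathbb{N}$ such that it gives every agent $i$ utility at least $\beta\rho_i^K$ in every instance.
\end{definition}

\begin{lemma}
\label{lem:minimal}
A rule for $n$ agents that is $\alpha$-EF$k$ or $\alpha$-MMS is minimally fair.
\end{lemma}

\begin{proof}
Summing the $\alpha$-EF$k$ inequalities over $j$ gives $n\cdot u_i(M_i)\ge\alpha\rho_i^{nk}$.
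For $\alpha$-MMS, deal the items cyclically into $n$ bundles in non-increasing order of $u_i$.
The worst bundle receives the items in positions $n,2n,\dots$, each of which is worth at least as much as each of the next $n-1$ items.
Hence $\mu_i\ge\rho_i^{n-1}/n$.
\end{proof}

The same argument applies to the $1$-out-of-$d$ maximin share for any fixed $d$, in which the partitions have $d$ parts.

\section{Resource-Monotonicity}
\label{sec:res}

The lower bounds in this section append items one at a time, and we call each addition a \emph{step}.
Before giving them, we show that there is no conflict for two agents.

\begin{theorem}
\label{thm:two}
For at most two agents, there is a rule that is EF1, $1$-MMS, PO, resource-monotone, and population-monotone.
\end{theorem}

\begin{proof}
A single agent receives everything, so population-monotonicity is automatic.
For two agents we define the rule by induction on $m$, starting from the empty allocation.
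Suppose that the current utilities are $x_i\ge\mu_i$, and that appending item $g$ changes the maximin shares to $\mu_i'$.
Removing $g$ from an optimal partition shows that $\mu_i'\le\mu_i+u_i(g)$.
If $x_j\ge\mu_j'$ for some agent $j$, give $g$ to the other agent.
Otherwise, switch to any $1$-MMS allocation of the new instance, which exists by cut-and-choose.
In both cases, each agent $i$ has utility at least $\max\{x_i,\mu_i'\}$.
Applying Pareto improvements until none remains gives a rule that is PO, $1$-MMS, and resource-monotone.

For two agents, $1$-MMS is known to imply EF1.
Indeed, suppose that EF1 fails for $i$ towards $j$, and let $g$ be $i$'s favorite item in $M_j$.
Then $M_i\cup\{g\}$ and $M_j\setminus\{g\}$ are both worth more than $u_i(M_i)$ to $i$, so $u_i(M_i)<\mu_i$.
\end{proof}

With a third agent, a new phenomenon appears.
Small items valued by only two agents can force these two to shift large items between them, yet no single step lets them release a large item to the third.

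\begin{theorem}
\label{thm:three}
Let $k\ge1$ and $n\ge 3$.
No PO and resource-monotone rule for $n$ agents has $k$-bounded envy on all instances with at most $11k-4$ items.
In particular, no such rule is EF1, even with at most seven items.
\end{theorem}

\begin{proof}
We may assume that $n=3$, since further agents can be given utility zero for everything.
Suppose that such a rule exists.
Start with $3k-1$ \emph{large} items, each worth $6$ to everyone, and name the agents so that agent~$3$ receives at most $k-1$ of them.
Then append $8k-3$ \emph{small} items, with utilities as follows.
\begin{center}
\begin{tabular}{c|cc}
 & Large item & Small item\\
\hline
Agent 1 & $6$ & $4$\\
Agent 2 & $6$ & $3$\\
Agent 3 & $6$ & $0$
\end{tabular}
\end{center}

We claim that agent~$3$'s number of large items never rises.
If it rose in some step, then agents $1$ and $2$ together would hold one more small item and at least one fewer large item than before, and neither would be worse off.
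Replace one small item in their new bundles by a large item.
The resulting bundles could have been formed from their holdings before the step, and would have been a Pareto improvement.
This proves the claim.

In the final allocation, agents $1$ and $2$ therefore hold at least $2k$ large items.
They do not all belong to agent~$2$, since agent~$3$'s envy would then exceed $6k$.
As agent~$1$ holds a large item, agent~$2$ holds at most one small item; otherwise, trading two small items for the large one would be a Pareto improvement.
Hence $u_2(M_2)\le 6(3k-2)+3$ and $u_2(M_1)\ge 6+3(8k-4)$.
Agent~$2$'s envy is at least $6k+3>k\delta_2$, a contradiction.
\end{proof}

This proof depends on the zero in the table, but linear envy does not.

\begin{theorem}
\label{thm:positive}
Let $k\ge 1$.
No PO and resource-monotone rule for five agents has $k$-bounded envy on all instances with at most $2180k$ items and all values in $\{20,35,36\}$.
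\end{theorem}

\begin{proof}
Suppose that such a rule exists, and let $r=400k$ and $t=180k$.
Start with $5r$ items of type $X$ and append $t$ items of type $Y$.
\begin{center}
\begin{tabular}{c|cc}
 & Type $X$ & Type $Y$\\
\hline
Agent 1 & $20$ & $36$\\
Agent 2 & $20$ & $35$\\
Agents 3, 4, 5 & $20$ & $20$
\end{tabular}
\end{center}
Initially, every agent holds at most $r+k$ items.
By the envy bound, agent~$1$ always has utility at least $20r-36k>36t+140$, so she always holds at least seven items of type $X$.
It follows from PO that agents $3,4,5$ hold no item of type $Y$.
It also follows that agent~$2$ holds at most three, since she could otherwise trade four of them for seven of agent~$1$'s items of type $X$.

Consider a step, and let $x_i$ and $y_i$ be the changes in agent~$i$'s numbers of items of the two types.
Then $y_1+y_2=1$ and $y_1\le 4$.
Resource-monotonicity gives $20x_1+36y_1\ge0$ and $20x_2+35y_2\ge0$, so
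\[
20(x_1+x_2)\ge-35-y_1\ge-39.
\]
Thus agents $3,4,5$ together gain at most one item per step, and they end with at most $3r+3k+t$ items.

In the final allocation, one of these three agents holds at most $r+k+t/3$ items.
By her envy bound, agent~$2$ holds at most $r+2k+t/3$ items, so $u_2(M_2)\le 20(r+2k+t/3)+45$.
On the other hand, $u_2(M_1\cup M_2)\ge 20(2r-3k-t)+35t$.
Therefore
\[
u_2(M_1)-u_2(M_2)\ge \frac{5t}{3}-140k-90=160k-90>35k=k\delta_2,
\]
a contradiction.
\end{proof}

The two preceding theorems leave room for a multiplicative guarantee, such as $\frac12$-EF$k$ for some $k$.
Our main result shows that no guarantee of this kind exists.

\begin{theorem}
\label{thm:main}
For every $n\ge 6$, no rule for $n$ agents is PO, resource-monotone, and minimally fair.
\end{theorem}

The idea is to let two \emph{contestants} compete for a sequence of \emph{prizes}.
We choose the values by bisection, a standard device in online lower bounds \citep{Littlestone88}, so that each contestant finds every prize that she loses far better than every prize that she wins.
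The difficulty is that the rule can reassign prizes.
To prevent this, we use PO to force the winner to sell her prize to a \emph{collector}, who cares more about old prizes than about new ones.
The sale passes through a \emph{broker}, who pays the contestant in \emph{coins} and is paid by the collector in \emph{tokens}.
We then add a large number of cheaper tokens, after which all of the contestant's coins are too few to buy the prize back.

We now give the construction.
As before, we may assume that $n=6$.
Fix a PO and resource-monotone rule that is minimally fair with parameters $\beta$ and $K$, and let $T=2K+1$ and $P=2^T$.
The agents form two \emph{teams}, where team $s\in\{1,2\}$ consists of a contestant $a_s$, a broker $b_s$, and a collector $c_s$.
There will be prizes $h_1,\dots,h_T$, and each prize $h$ has a \emph{rank} $r_s(h)$ for each team $s$.
Each team has its own coins and tokens, which are worthless to the other team.
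The utilities of team $s$ are as follows, where $\Lambda$ is a large constant and $\varepsilon$ depends on when the token is added.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
 & Prize $h$ & Coin added in round $t$ & Token\\
\hline
Contestant $a_s$ & $\Lambda^{-r_s(h)}$ & $\frac23\, u_{a_s}(h_t)$ & $0$\\
Broker $b_s$ & $0$ & $1$ & $1$\\
Collector $c_s$ & $2^{r_s(h)}$ & $0$ & $\varepsilon$
\end{tabular}
\end{center}
Coins and tokens are appended in phases. Let $\ell$ be the total number of items present when a phase starts.
\begin{itemize}
\item A \emph{coin phase} for team $s$ appends $K+\lceil(\ell+2)/\beta\rceil$ coins of that team.
\item A \emph{token phase} for team $s$ sets $\varepsilon=1/(\ell+2)$ and appends $K+\lceil(2^P+\ell+1)/(\beta\varepsilon)\rceil$ tokens of that team, each worth $\varepsilon$ to $c_s$.
\end{itemize}
We start with no items and run one token phase for each team.
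Then, in each \emph{round} $t=1,\dots,T$, we first append $h_t$.
The team to which the rule assigns $h_t$ in this step \emph{wins} the round and the prize.
The round continues with a coin phase and ends with a token phase, both for the winning team.

The length of each phase depends only on $\ell$, $\beta$, and $K$.
Hence the final number of items, $m^*$, depends only on $\beta$ and $K$, and we can fix $\Lambda>\max\{2,m^*/\beta\}$ in advance.

It remains to specify the ranks.
Let $r_1(h_1)=r_2(h_1)=P/2$.
For $t<T$, the ranks of $h_{t+1}$ are obtained from those of $h_t$ by subtracting $P/2^{t+1}$ for the team that won round $t$ and adding $P/2^{t+1}$ for the other team.
Each adjustment exceeds the sum of all later ones.
Thus each team's ranks are distinct integers in $\{1,\dots,P-1\}$, and a prize won by team $s$ has a higher rank $r_s$ than every later prize.
Since $r_1+r_2=P$, we obtain the following.
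\begin{equation}
\label{eq:ranks}
\begin{gathered}
\text{If team $s$ wins $h$, and $g$ comes after $h$ or is won by the other team,}\\
\text{then } r_s(g)<r_s(h).
\end{gathered}
\end{equation}

We analyze the construction in three lemmas.

\begin{lemma}
\label{lem:sorted}
In every allocation selected during the construction, and for each team $s$:
\begin{enumerate}[label=(\roman*)]
\item $a_s$ weakly prefers each of her coins to each coin held by $b_s$, and $c_s$ weakly prefers each of her tokens to each token held by $b_s$;
\item if a token phase for team $s$ with parameter $\varepsilon$ has been completed, then $c_s$ holds at least two tokens that are each worth at most $\varepsilon$ to her.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, a one-for-one swap with the broker would be a Pareto improvement.
For (ii), suppose that the phase started with $\ell$ items.
Minimal fairness gives $c_s$ utility at least $2^P+\ell+1$.
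All prizes together are worth less than $2^P$ to her, and the tokens from earlier phases are worth at most $\ell$.
She therefore derives utility at least $1$ from tokens of this phase or later ones, each of which is worth at most $\varepsilon\le1/2$.
\end{proof}

Call an allocation \emph{$t$-regular} if each of $h_1,\dots,h_{t-1}$ is held by the collector of the team that won it, and $h_t$, if present, is held by a member of the team that won it.

\begin{lemma}
\label{lem:keep}
If a step of round $t$ starts from a $t$-regular allocation, then neither collector loses a prize in this step.
\end{lemma}

\begin{proof}
Suppose that $c_s$ loses a prize $h$, which by regularity was won by team $s$.
Any prize that she gains either was won by the other team, or is $h_t$ and comes after $h$.
By~\eqref{eq:ranks}, these prizes are together worth at most $2^1+\dots+2^{r_s(h)-1}=2^{r_s(h)}-2$ to her.
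By resource-monotonicity, her utility from tokens must therefore rise by at least $2$.

Let $\varepsilon=1/(\ell+2)$ be the parameter of the last token phase for team $s$ before round~$t$.
Every coin phase is followed by a token phase, so at most $\ell$ coins of team $s$ were added before round $t$.
Consider any token of team $s$ that $c_s$ did not hold before the step.
It is worth at most $\varepsilon$ to her, and no more than any token that she did hold.
This follows from Lemma~\ref{lem:sorted} for an existing token, and holds for a newly appended one because token values never increase over time.
Consequently, her number of tokens rises by at least $2/\varepsilon=2\ell+4$.

The broker's utility is her number of items, so this number does not fall.
Since only one item is appended, the number of coins held by $a_s$ falls by at least $2\ell+3\ge\ell+3$.
In particular, $a_s$ held a coin from round $t$, so team $s$ won round $t$.
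Only one team wins the round, so the other collector loses no prize.
Hence $a_s$ receives no prize won by the other team.

Let $v=u_{a_s}(h_t)$.
By~\eqref{eq:ranks}, $h_t$ is $a_s$'s favorite among the prizes won by her team so far.
As $\Lambda>2$, these prizes are together worth less than $2v$ to her.
Moreover, every coin is worth at most $2v/3$ to her, with equality for all but at most $\ell$ coins of her team.
If she held $x$ coins before the step, then her utility from coins falls from at least $(x-\ell)\cdot 2v/3$ to at most $(x-\ell-3)\cdot 2v/3$.
The prizes cannot make up for this loss of at least $2v$, which contradicts resource-monotonicity.
\end{proof}

\begin{lemma}
\label{lem:sold}
At the end of each round $t$, each of $h_1,\dots,h_t$ is held by the collector of the team that won it.
\end{lemma}

\begin{proof}
We use induction on $t$, so round $t$ starts from a $t$-regular allocation.
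By Lemma~\ref{lem:keep}, the allocation is still $t$-regular once $h_t$ has been appended.
Let $s$ be the winning team, and let $v=u_{a_s}(h_t)$.

We first show that every step of the coin phase preserves $t$-regularity.
By Lemma~\ref{lem:keep}, it could fail only if $h_t$ moves from $a_s$ to the other team.
In that case, $c_s$ has the same prizes as before.
She already held her best tokens and no token is appended, so her number of tokens does not fall.
The broker's number of items does not fall either.
Hence $a_s$'s number of coins rises by at most one.
She already held her best coins, so her utility from coins rises by at most $2v/3$.
But she loses $h_t$ and gains no prize, contradicting resource-monotonicity.

Suppose that the coin phase started with $\ell$ items.
At its end, minimal fairness gives $b_s$ at least $\ell+2$ items, so she holds two coins from round $t$.
If $a_s$ still held $h_t$, we could let $a_s$ pass $h_t$ to $c_s$, let $c_s$ pass two tokens to $b_s$, and let $b_s$ pass these two coins to $a_s$.
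The two tokens exist by Lemma~\ref{lem:sorted}.
The contestant would gain $v/3$, the broker would be indifferent, and the collector would gain at least $2-1$, contradicting PO.
Thus $c_s$ holds $h_t$ at the end of the coin phase.
By Lemma~\ref{lem:keep}, no prize moves during the token phase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Some team, say team $2$, wins at least $K+1$ of the $2K+1$ prizes.
Let $v>0$ be the least value that $a_1$ has for one of these prizes, so that $\rho_{a_1}^K\ge v$ in the final instance.
By~\eqref{eq:ranks}, every prize won by team $1$ is worth at most $v/\Lambda$ to $a_1$, and hence so is every coin.
By Lemma~\ref{lem:sold}, she ends up with nothing but coins.
Her utility is therefore at most $m^*v/\Lambda<\beta v$, contradicting minimal fairness.
\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:minimal} yields the following.

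\begin{corollary}
Let $n\ge6$, $\alpha\in(0,1]$, and $k\ge1$.
No PO and resource-monotone rule for $n$ agents is $\alpha$-EF$k$ or $\alpha$-MMS.
\end{corollary}

We end this section with a guarantee that remains available.
Although envy must grow linearly in $m$, the shortfall from proportionality need not.

\begin{theorem}
\label{thm:res-prop}
Let $n\ge2$, normalize the weights to sum to $1$, and let $w=\min_i w_i$.
There is a PO and resource-monotone rule such that for every $i\in N$,
\[
u_i(M_i)\ge w_i\cdot u_i(M)-\frac{\ln(4nm)}{w}\cdot\delta_i.
\]
\end{theorem}

\begin{proof}
We use an exponential potential, as is common in online allocation \citep{BenadeKaPr18}.
Let $d_i=(w_iu_i(M)-u_i(M_i))/\delta_i$, where $0/0$ is read as $0$, and let $\Phi=\sum_i e^{wd_i}$.
The rule processes the items in order.
It gives each new item to an agent for whom the resulting value of $\Phi$ is smallest, and then applies Pareto improvements until none remains.
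This rule is PO and resource-monotone, and the improvements do not increase~$\Phi$.

Consider the step that appends item $g$.
Every instance has an allocation with $d_i\le1$ for all $i$, because weighted proportionality up to one item is always attainable \citep{AzizMoSa20}.
Since the current allocation is PO, some agent $j$ has $d_j\le1$.
First update the denominators $\delta_i$ to account for $g$.
This moves every $d_i$ weakly towards $0$, so it preserves $d_j\le1$ and raises $\Phi$ by at most $n$.

Now let $v_i=u_i(g)/\delta_i\in[0,1]$, and give $g$ to each agent $i\ne j$ with probability $p_i=w_i/(1-w_j)\ge w_i(1+w)$.
Since $1-e^{-x}\ge x/(1+x)$ for $x\ge0$, the term of an agent $i\neq j$ is multiplied in expectation by
\[
e^{ww_iv_i}\bigl(1-p_i(1-e^{-wv_i})\bigr)\le\exp\Bigl(ww_iv_i-\frac{p_iwv_i}{1+w}\Bigr)\le1.
\]
The term of agent $j$ becomes at most $e^{2w}<3$.
Hence the best choice of recipient raises $\Phi$ by at most $n+3$ over the whole step.
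Initially $\Phi=n$, so in the end $e^{wd_i}\le n+(n+3)m\le 4nm$ for every $i$.
\end{proof}

\section{Population-Monotonicity}
\label{sec:pop}

In this section, the items are fixed and agents are appended one at a time.
Our lower bounds use agents who value a set $S$ of items at $1$ each and all other items at $0$; we call such an agent a \emph{claimant of $S$}.
A newly arrived claimant can absorb at most $|S|$ items, and population-monotonicity prevents earlier claimants from increasing their numbers of items.
Claimants of small sets thus play the role that small items played in Section~\ref{sec:res}.

\begin{theorem}
\label{thm:pop-approx}
Let $\alpha\in(0,1]$ and $k\ge 1$.
No rule for at most $400\lceil1/\alpha\rceil^7+3$ agents is PO, population-monotone, and $\alpha$-EF$k$.
\end{theorem}

\begin{proof}
Suppose that such a rule exists.
Let $r=\lceil1/\alpha\rceil$, so that the rule is $\frac1r$-EF$k$, and set
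\[
J=10r^3,\qquad C=2rJ,\qquad \sigma=6rk,\qquad q=C\sigma,\qquad H=q+1.
\]
The items are a prize $h$ and two disjoint sets $S_1,S_2$ of $Jq$ items each.
Agent $i\in\{1,2\}$ has utility $H$ for $h$, utility $1$ for each item in $S_i$, and utility $0$ for the other items.
By symmetry, we may assume that agent~$2$ receives $h$ when only these two agents are present.

Split $S_1$ into $J$ blocks of size $q$, and append $C$ claimants of each block.
With each arrival, agent~$1$'s number of items from $S_1$ falls by at most $q<H$.
Receiving $h$ would therefore raise her utility, so she does not receive it.
Once all these claimants have arrived, each block has a claimant with at most $q/C=\sigma$ items.
Applying $\frac1r$-EF$k$ to this claimant shows that agent~$1$ holds at most $r\sigma+k\le2r\sigma$ items of the block.
Her utility is thus at most $2r\sigma J=q<H$.
By population-monotonicity, she cannot receive $h$ after any further arrivals.

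Next, append $JC$ claimants of the entire set $S_1$.
Finally, append an agent $b$ who has utility $H/k$ for each item in $S_1$, utility $1$ for each item in $S_2$, and utility $0$ for $h$.
There are now $2JC+3=400r^7+3$ agents.
In the resulting allocation, agent~$2$ holds $h$, and we make two observations.
\begin{itemize}
\item \emph{Agent $1$ holds at least $k$ items of $S_1$.}
There are at most $3JC$ agents, so one of them holds at least $\sigma/3=2rk$ items of $S_1$.
By $\frac1r$-EF$k$, agent~$1$ has utility at least $(2rk-k)/r\ge k$.
\item \emph{Agent $b$ holds at least $H$ items of $S_2$.}
Some claimant of $S_1$ holds at most $\sigma$ items, so $b$ holds at most $r\sigma+k\le7r^2k$ items of $S_1$.
If she held fewer than $H$ items of $S_2$, her utility would be less than $8r^2H$.
Agent~$2$ would hold the rest of $S_2$, and after the removal of any $k$ items, agent~$2$'s bundle would be worth at least $Jq-H-k$ to $b$.
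Since $q\ge 10k$, this is at least $8r^3H$, contradicting $\frac1r$-EF$k$.
\end{itemize}
Now let agent~$1$ pass $k$ items of $S_1$ to $b$, let $b$ pass $H$ items of $S_2$ to agent~$2$, and let agent~$2$ pass $h$ to agent~$1$.
Agents $b$ and $2$ are indifferent, while agent~$1$ gains $H-k>0$.
This contradicts PO.
\end{proof}

In particular, $403$ agents suffice to exclude EF$k$ for every $k$.
The proof exploits agent~$1$'s envy over items that are tiny compared with $h$.
We now determine how much envy is unavoidable in units of the largest item value, starting with the lower bound.

\begin{theorem}
\label{thm:pop-lower}
Let $k\ge1$.
No PO and population-monotone rule for at most $156k$ agents has $k$-bounded envy.
\end{theorem}

\begin{proof}
Suppose that such a rule exists, and let $q=200k$.
There are $15k$ large items and $17k$ blocks of $q$ small items each.
The first three agents have the following utilities.
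\begin{center}
\begin{tabular}{c|cc}
 & Large item & Small item\\
\hline
Agent 1 & $q+1$ & $1$\\
Agent 2 & $q+2$ & $1$\\
Agent 3 & $1$ & $0$
\end{tabular}
\end{center}
Consider the allocation for these three agents.
If agent~$1$ held a large item, then by PO agent~$2$ would hold at most $q$ small items.
This would give $u_2(M_2)<15k(q+2)$ and $u_2(M_1)>17kq$, and the difference would exceed $k(q+2)$.
Hence agents $2$ and $3$ hold all large items, and by her envy bound, agent~$3$ holds at least $7k$ of them.

Append nine claimants of each block, one at a time, but stop early if agents $1$ and $2$ together hold fewer than $2q$ small items.
This uses at most $3+153k\le156k$ agents.

We claim that agent~$3$'s number of large items never falls.
Suppose that it falls at some arrival.
Then agents $1$ and $2$ together gain at least one large item, while their number of small items falls by at most $q$.
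One of them held at least $q$ small items before the arrival.
From their new holdings, we can give this agent one more large item and $q$ fewer small items than she had before, and give the other agent her previous numbers of large and small items.
The former is then better off than before the arrival, and the latter is equally well off.
By population-monotonicity, this is a Pareto improvement on the new allocation, which proves the claim.

When we stop, each of agents $1$ and $2$ holds fewer than $2kq$ small items.
This is clear if we stop early.
Otherwise, every block has a claimant with at most $q/9$ items, so each of the two agents holds at most $17k(q/9+k)<2kq$ small items.
Moreover, some $i\in\{1,2\}$ holds at most $4k$ large items.
Then $u_i(M_i)<6k\delta_i$ and $u_i(M_3)\ge7k\delta_i$, a contradiction.
\end{proof}

The bound is tight up to a constant factor, even for arbitrary weights.
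Our rule runs an ascending auction in the spirit of \citet{Bertsekas88} and \citet{BarmanKrVa18}.
To obtain population-monotonicity, we let every agent tolerate one more item of shortfall after each arrival, so that she bids only when winning cannot lift her above her previous utility.

\begin{theorem}
\label{thm:pop-upper}
For arbitrary weights, there is a PO and population-monotone rule such that for all $i,j\in N$,
\[
\frac{u_i(M_i)+n\delta_i}{w_i}\ge\frac{u_i(M_j)}{w_j}.
\]
\end{theorem}

\begin{proof}
We ignore agents who value nothing, and we leave items that no present agent values with agent~$1$.
By induction on $n$, we construct an allocation together with multipliers $\lambda_1,\dots,\lambda_n>0$.
Call $\lambda_iu_i(g)$ the \emph{bid} of agent $i$ for item $g$. We require that
\begin{enumerate}[label=(\alph*)]
\item every item is held by an agent with the highest bid for it;
\item $u_i(M_i)\le w_i/\lambda_i\le u_i(M_i)+n\delta_i$ for every $i\in N$.
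\end{enumerate}
By (a), the allocation maximizes $\sum_i\lambda_iu_i(M_i)$, so it is PO.
The two conditions also give $\lambda_iu_i(M_j)\le\lambda_ju_j(M_j)\le w_j$, and hence $u_i(M_j)/w_j\le1/\lambda_i\le(u_i(M_i)+n\delta_i)/w_i$.

For $n=1$, take $\lambda_1=w_1/u_1(M)$.
For $n\ge2$, start from the allocation for the first $n-1$ agents, and denote its utilities by $x_i$ and its multipliers by $\lambda_i^0$.
Give agent $n$ the items that only she values, and choose $\lambda_n^0>0$ so small that (a) holds and $u_n(M)\le w_n/\lambda_n^0$.
Fix $\eta\in(0,1/m]$ and set $\lambda=\lambda^0$.
As long as some agent $i$ satisfies
\begin{equation}
\label{eq:active}
u_i(M_i)+n\delta_i<w_i/\lambda_i,
\end{equation}
choose such an agent.
If she bids strictly more for some item than its holder does, move one such item to her.
Otherwise, multiply $\lambda_i$ by $1+\eta$.

This process maintains three invariants.
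\begin{itemize}
\item \emph{No bid for an item exceeds $1+\eta$ times the bid of its holder.}
The holder's bid never falls, and an agent raises her multiplier only when she outbids no holder.
\item \emph{$u_i(M_i)\le w_i/\lambda_i$ for all $i$.}
By~\eqref{eq:active}, this survives the receipt of an item.
It also survives a raise of $\lambda_i$, because $(1+\eta)u_i(M_i)\le u_i(M_i)+\delta_i$.
\item \emph{$u_i(M_i)\le x_i$ for all $i<n$.}
By~\eqref{eq:active}, the utility of agent $i$ just after she receives an item is less than $w_i/\lambda_i^0-(n-1)\delta_i$.
This is at most $x_i$ by (b) for $n-1$ agents.
\end{itemize}
A multiplier $\lambda_i$ is raised only when it is below $w_i/\delta_i$, so it stays between $\lambda_i^0$ and $\max\{\lambda_i^0,2w_i/\delta_i\}$.
There are thus finitely many raises.
While the multipliers are unchanged, each item moves fewer than $n$ times.
Hence the process ends, and (b) holds at that point.

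Finally, let $\eta$ tend to $0$ along a sequence for which the final allocation is constant and the final multipliers converge.
Such a sequence exists because there are finitely many allocations and the multipliers lie in a fixed compact set.
This allocation and the limiting multipliers, which are positive, satisfy (a) and (b).
The rule selects this allocation, and the third invariant gives population-monotonicity.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the monotonicity failures of maximum Nash welfare are shared by every rule that is EF1 and Pareto optimal.
Under resource-monotonicity, even arbitrarily weak multiplicative guarantees are out of reach.
A designer who wants approximate envy-freeness must therefore choose between efficiency and monotonicity.
This supports the case for picking sequences made by \citet{ChakrabortyScSu21}: no rule with the same fairness and monotonicity properties can avoid their lack of Pareto optimality.

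Several questions remain.
We do not know whether Theorem~\ref{thm:main} holds for three, four, or five agents, or whether it and the lower bounds of Section~\ref{sec:pop} hold when all values are positive.
We have not tried to minimize the number of agents in Section~\ref{sec:pop}, and it is open whether a PO and population-monotone rule can guarantee a constant fraction of the maximin share.
Theorems~\ref{thm:res-prop} and~\ref{thm:pop-upper} raise the possibility that proportionality up to one item is compatible with PO and either form of monotonicity.
Finally, our results do not address the other question of \citet{ChakrabortyScSu21}, namely whether a weighted form of EF1 can be combined with resource-, population-, and weight-monotonicity once efficiency is dropped.

\end{document}
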